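# SUPER-BROWNIAN LIMITS FOR BRANCHING PARTICLES THAT INTERACT AT COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study critical branching particles on $\mathbb Z^d$ whose jump and branching rates depend on the number of particles sharing a site. For $d\ge3$ and monotone rates, we prove that the rescaled historical process converges to historical super-Brownian motion with effective parameters. The interaction is fixed and may be arbitrarily strong. For particles with a hard core we prove convergence in every dimension $d\ge2$, with a logarithmic correction in the plane, and we compute the diffusion constant.

## 1. Introduction.

This paper connects two subjects: particles that interact when they collide, and invariance principles for super-Brownian motion.

Colliding particles on the line were studied by Harris [H] and Spitzer [S1]. Burdzy and Le Gall [BL] added critical branching. They proved tightness of the resulting historical processes and found that the limiting paths are much smoother than Brownian paths. Burdzy and Mytnik [BM] later proved convergence. In that model a collision only exchanges two labels, so the mass evolves as in the free system. If particles really push each other apart, the mass is affected too and the branching property is lost.

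Super-Brownian limits are known for the voter model [CDP], certain interacting diffusions [CK], long range contact processes [DP] and Lotka–Volterra models near the voter model [CP]. For high-dimensional lattice trees, convergence of the historical process is also known [CFHP]. The proofs use a dual process, a parameter that varies with the scaling, or the lace expansion. None of these tools is available below. Our jump rates are those of Spitzer's zero-range process [S2]. Density-dependent branching with free motion is studied in [B, BZ, BS], which treat equilibria, occupation times and local extinction. We know of no earlier super-Brownian limit for these particle systems with a fixed interaction.

Let $\eta_t(x)$ be the number of particles at $x\in\mathbb Z^d$ at time $t$. Two kinds of events occur at a site holding $n$ particles.

- At rate $g(n)$, a uniformly chosen particle jumps to a uniformly chosen neighbor.
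- At rate $\sigma(n)$, a uniformly chosen particle is replaced by $0$ or $2$ children, according to a fair coin.

We assume that $g(0)=\sigma(0)=0$ and that, for some $c\in(0,1)$ and all $n\geq 0$,
$$g(n+1)\ge g(n)\ge cn,\qquad c\le\sigma(n+1)-\sigma(n)\le c^{-1}.\tag{1.1}$$
There is no restriction on the growth of $g$.

We divide time and mass by $N$, and space by $L=L_N$. The initial configurations are deterministic, depend on $N$, and satisfy
$$\frac1N\sum_x\eta_0(x)\,\delta_{x/L}\longrightarrow\mu\ne0\quad\text{weakly in }M_f(\mathbb R^d).\tag{1.2}$$
Write $u\sim t$ if particle $u$ is alive at time $t$, and let $x_u(s)$ be the position of its ancestor at time $s$. The historical process is
$$Y^N_t=\frac1N\sum_{u\sim Nt}\delta_{w_u},\qquad w_u(s)=L^{-1}x_u(N(s\wedge t)).$$
Its values are finite measures on the Skorohod space $\mathcal W=\mathbf D(\mathbb R_+,\mathbb R^d)$. Let $Y^{D,\gamma}$ be historical super-Brownian motion started at $\mu$, with spatial generator $\frac D{2d}\sum_i\partial_i^2$ and branching rate $\gamma$. It is the limit in the free case $g(n)=Dn$, $\sigma(n)=\gamma n$. For $d\ge3$, let $G$ be the Green function of discrete time simple random walk.

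**Theorem 1.1.** *Let $d\ge3$ and assume (1.1). For the system started with one particle, the limits*
$$\pi_n=\lim_{T\to\infty}\frac1T\int_0^TE\big[\mathrm{Card}\{x:\eta_t(x)>n\}\big]\,dt,\qquad n\ge0,$$
*exist, are positive and sum to $1$. The constants*
$$D=\sum_n\pi_n\,(g(n+1)-g(n)),\qquad\gamma=\sum_n\pi_n\,(\sigma(n+1)-\sigma(n))$$
*satisfy $c\le D\le g(1)+\gamma G(0)/2$. If (1.2) holds with $L=\sqrt N$, then $Y^N$ converges in distribution to $Y^{D,\gamma}$ in $\mathbf D(\mathbb R_+,M_f(\mathcal W))$.*

Thus the interaction survives only through two constants. In contrast with [BL], the historical paths remain Brownian.

Our second model has a *hard core*. Initially there is at most one particle per site. Each particle branches at rate $1$ and jumps at rate $\nu\ge0$. Whenever two particles share a site, one of them, chosen by a fair coin, jumps at once to a random neighbor. This is repeated until all positions are distinct, as in long range exclusion [S2] or internal diffusion limited aggregation [LBG].

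**Theorem 1.2.** *For the hard-core model, set*
$$L=\sqrt N,\quad D=\nu+\frac{G(0)}2\quad\text{if }d\ge3,\qquad\qquad L=\sqrt{N\log N},\quad D=\frac1{2\pi}\quad\text{if }d=2.$$
*Under (1.2), $Y^N$ converges in distribution to $Y^{D,1}$ in $\mathbf D(\mathbb R_+,M_f(\mathcal W))$.*

So the hard core attains the upper bound of Theorem 1.1. When $\nu=0$, the limiting Brownian motion is produced entirely by crowding.

The main difficulty in Theorem 1.1 is to prove an ergodic theorem for the surroundings of a typical particle, with no explicit invariant measure. The number of relatives of such a particle behaves like a squared Bessel process of dimension four, so there is no regeneration. We order the particles so that only the relatives on one side of the ancestral line matter. This lowers the dimension to two. Regeneration on the time scale $2^k$ then has probability at least of order $1/k$, which is just enough.

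Several ingredients are classical: second class particles (see [A] for the underlying coupling), size-biased trees and their two sides [LPP, G], the filling scheme [R], and an iteration in the style of De Giorgi. We do not treat non-monotone rates, finite rates in the plane, or hard balls in $\mathbb R^d$. Also, the choice of the jumping particle never depends on the direction of the jump, as it would for an order-preserving rule.

Section 2 contains a priori estimates, and Section 3 the ergodic theorem. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5.

## 2. Priority rules and a priori estimates.

Until the end of Subsection 4.1, we assume $d\ge3$ and (1.1). In Sections 2 and 3, constants $C$ depend only on $d$, $c$ and $g(1)$. We write $|\eta|$ for the number of particles, $B_r=\{x\in\mathbb Z^d:|x|\le r\}$, and
$$\Delta f(x)=\frac1{2d}\sum_{|e|=1}f(x+e)-f(x).$$
Recall that $\Delta G=-\mathbf 1_{\{0\}}$, $G\le G(0)$ and $G(x)\le C(1+|x|)^{2-d}$. Drift inequalities for nonnegative processes are integrated by localization and Fatou's lemma.

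### 2.1 Priority rules

A *system* is a process, adapted to some filtration, whose occupation numbers evolve with the rates $g,\sigma$, and to which immigrants may be added at stopping times. Its *founders* are the initial particles and the immigrants.

Occupation numbers do not depend on which particle of a site performs an event. Suppose that some particles are painted, initially or at stopping times, and that paint is inherited. At a site with $n$ particles, $k$ of them painted, attribute a jump to a painted particle with probability $g(k)/g(n)$, and a branching event with probability $\sigma(k)/\sigma(n)$. We then say that painted particles have *priority*.

The painted particles form a system, whose founders are the particles at the moment they are painted. The others jump at total rate $g(n)-g(k)$ and branch at total rate $\sigma(n)-\sigma(k)$. The construction can be iterated to give several classes. It shows that, without immigration, $\eta_t$ is stochastically increasing in $\eta_0$. If nothing is painted after time $0$, the painted system is autonomous, and conditioning on its whole trajectory leaves the rates of the other particles unchanged.

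The size $Z$ of a class without immigration makes fair steps $\pm1$ at a rate between $cZ$ and $Z/c$. The function $\varphi(t)=ct/(2+ct)$ solves $\varphi'=\frac c2(1-\varphi)^2$, so $s\mapsto\varphi(t-s)^{Z_s}$ is a submartingale. Hence
$$P[Z_t=0]\ge\exp\Big(-\frac{2Z_0}{ct}\Big)\ge1-\frac{2Z_0}{ct}.\tag{2.1}$$
This remains true if the coins are biased towards death.

### 2.2 An energy estimate

For $r\ge0$, set $G_r=G*\mathbf 1_{B_r}$ and $\mathcal E_r(\eta)=\sum_{\{u,v\}}G_r(x_u-x_v)$, where the sum is over unordered pairs of distinct particles. Apart from immigration, the drift of $\mathcal E_r$ is
$$\frac{G_r(0)}2\sum_x\sigma(\eta(x))-\sum_xg(\eta(x))\big(\eta(x+B_r)-1\big).\tag{2.2}$$
Let $W_r(\eta)=\sum_xg(\eta(x))\,\eta(x+B_r)$. This is an increasing function of $\eta$.

**Lemma 2.1.** *For a system without immigration and $r\ge1$,*
$$E\int_0^TW_r(\eta_t)\,dt\le Cr^2|\eta_0|\,(|\eta_0|+T).$$

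**Proof.** Integrate (2.2), using $0\le G_r\le Cr^2$ and $E|\eta_t|=|\eta_0|$. Then note that $g(n)m\le2g(n)(m-1)+g(1)n$ whenever $m\ge n\ge1$. $\square$

### 2.3 A confinement lemma

Since $g$ may grow arbitrarily fast, we must exclude the rapid escape of a few particles.

**Lemma 2.2.** *Suppose that a system has at most $m$ founders, all appearing in a set $U$. The probability that it ever visits a site at distance at least $r$ from $U$ is at most $C(m/r^2)^{1/3}$.*

If the hypotheses hold only before some stopping time, the lemma bounds the probability of a visit before that time. Indeed, the process can be continued from there as a system without immigration.

**Proof.** We first show that the total number $J$ of jumps satisfies
$$P[J>j]\le Cm/\sqrt j.\tag{2.3}$$
We may assume $1\le m\le\sqrt j$. Stop when the population is at least $\ell=\lceil\sqrt j\rceil$, which happens with probability at most $m/\ell$. The stopped population is at most $2\ell$ and has mean at most $m$. The drift of $|\eta|^2$ is $\sum_x\sigma(\eta(x))$, so the time integral of this sum has mean at most $2\ell m$.

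The founders contribute at most $2G(0)\ell m$ to $\mathcal E_0$. By (2.2) with $r=0$ and the bound $g(n)\le g(n)(n-1)+g(1)n$, the stopped system makes at most $C\ell m$ jumps on average. This gives (2.3).

Let $q(m,r)$ be the supremum of the probability in the lemma over all systems and sets $U$. Suppose that $1\le m\le r^2/16$. Paint every unpainted particle that reaches distance $r/4$ from $U$, and give painted particles priority. By mollifying an indicator function, choose $f:\mathbb Z^d\to[0,1]$ that vanishes on $U$, equals $1$ at distance at least $r/4$, and satisfies $|\Delta f|\le Cr^{-2}$.

Consider the number of paintings so far plus the sum of $f$ over unpainted particles. This quantity starts at $0$. Painting and immigration do not change it, branching gives it no drift, and each jump increases it by at most $Cr^{-2}$ on average. Thus the first $j$ jumps cause at most $Cj/r^2$ paintings on average.

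The painted founders lie within distance $r/4+1\le r/2$ of $U$. Therefore
$$q(m,r)\le q\Big(\frac m{16},\frac r2\Big)+\frac{Cm}{\sqrt j}+\frac{Cj}{mr^2}.$$
With $j=(m^2r^2)^{2/3}$, the last two terms are $C(m/r^2)^{1/3}$. Each iteration divides $m/r^2$ by $4$, and $q(m,\cdot)=0$ once $m<1$. Summing the geometric series proves the lemma. $\square$

## 3. An ergodic theorem.

### 3.1 The spine chain

Set $a(k)=g(k+1)-g(k)$ and $b(k)=\sigma(k+1)-\sigma(k)$. Order the initial particles, and let two children take the place of their parent in the order. Let a particle with $k$ predecessors on its site jump at rate $a(k)$ and branch at rate $b(k)$. The occupation numbers of this *ordered system* evolve as in Section 1.

For a particle $u$, let $\xi_u(s)$ be the configuration of all predecessors of its ancestor at time $s$. The pair $(\xi,x)=(\xi_u,x_u)$ is not influenced by later particles in the order. At rate $b(\xi(x))$ it either disappears or is replaced by the two pairs $(\xi,x)$ and $(\xi+\delta_x,x)$, each alternative having probability $1/2$.

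The first moments of this branching mechanism are given by a Markov chain $(\xi_t,x_t)$, which we call the *spine chain*:

- the spine $x_t$ jumps to a random neighbor at rate $a(\xi_t(x_t))$;
- $\xi_t$ is a system that receives immigrants at $x_t$ at rate $\frac12b(\xi_t(x_t))$.

Precisely, for an initial particle $v$ and a nonnegative path functional $\Phi$, we have the many-to-one formula
$$E\sum_{u\sim t,\ u\text{ descends from }v}\Phi\big((\xi_u(s),x_u(s))_{s\le t}\big)=E_{(\xi_v(0),x_v(0))}\Phi\big((\xi_s,x_s)_{s\le t}\big).\tag{3.1}$$

Set
$$v_r(t)=\sum_{|y-x_t|\le r}g\big((\xi_t+\delta_{x_t})(y)\big).$$
The jump rate of the spine is at most $v_1(t)$, and $\xi_t(x_t+B_r)\le v_r(t)/c$. A spine chain, with any initial law, is called *$(A,T)$-regular* if
$$E\int_0^Tv_r(t)\,dt\le Ar^2T\qquad\text{for all }r\ge1.\tag{3.2}$$
In the ordered system, the sum of $v_r$ over all particles is at most $W_r$. By (3.1) and Lemma 2.1, the chain started from $\xi_0=0$ is $(C,T)$-regular for all $T\ge1$. Let $\pi^{(t)}$ be the law of $\xi_t(x_t)$ for this chain. Distances between laws are in total variation.

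**Theorem 3.1.** *There is a probability measure $\pi$ on $\{0,1,\dots\}$ such that, for every $A$,*
$$\frac1T\int_0^TP[\xi_t(x_t)\in\cdot\,]\,dt\longrightarrow\pi\qquad\text{as }T\to\infty,$$
*uniformly over $(A,T)$-regular chains.*

### 3.2 Good states

Fix $A\ge1$ and $\varepsilon\in(0,1/10)$. We will choose a small $\delta$ and a large $K$. Below, $S$ is a power of $2$ and $r=\sqrt{S/\delta}$.

Given a state $(\xi,x)$, call the particles of $\xi$ outside $x+B_{2r}$ *far*. The state is *$S$-good* if:

(a) $\xi(x+B_{2r})\le Kr^2$;

(b) $\sum_{y\in B_{2r}}\xi(x+y)G(y)\le S$;

(c) the system started from the far particles, without immigration, visits $x+B_r$ by time $2S$ with probability at most $\varepsilon/2$.

**Lemma 3.2.** *Let $\delta$ be small and $K$ large, depending on $A$ and $\varepsilon$. Then for all large $S$, all $T>2S$ and every $(A,T)$-regular chain,*
$$\int_0^{T-2S}P[(\xi_t,x_t)\text{ is not }S\text{-good}]\,dt\le\varepsilon T.$$

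**Proof.** By (3.2), condition (a) contributes at most $CAT/K$. The sum in (b) is at most $C\sum_{1\le2^j\le4r}2^{j(2-d)}v_{2^j}(t)$, whose integrated mean is at most $CArT$. So (b) contributes at most $CArT/S$, and $r/S\to0$.

For (c), fix $t$ and give priority to the far particles at time $t$ and their descendants. The spine leaves $x_t+B_r$ during $[t,t+2S]$ with probability at most $r^{-2}E\int_t^{t+2S}v_1$. Until it does so, jumps from $x_t+B_{2r}$ occur at rate at most $v_{3r}$.

Within the far system, paint the particles that enter $x_t+B_{3r/2}$. Argue as in Lemma 2.2, with $f=1$ on this ball and $f=0$ outside $x_t+B_{2r-1}$. The mean number of paintings before the spine leaves, and before $t+2S$, is at most $Cr^{-2}E\int_t^{t+2S}v_{3r}$. The integral of this bound over $t$ is at most $CAST$.

Now apply Lemma 2.2 to the painted system with $m=\delta^{3/4}r^2$. The probability that the far system visits $x_t+B_r$ during $[t,t+2S]$, integrated over $t$, is at most
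$$CT\big(A\delta+AS/m+(m/r^2)^{1/3}\big)\le CA\delta^{1/4}T.$$
By Markov's inequality, (c) contributes at most $CA\delta^{1/4}T/\varepsilon$. $\square$

### 3.3 The key lemma

**Lemma 3.3.** *Let $\delta$ be small, depending on $\varepsilon$, and let $K$ be arbitrary. There is $\kappa>0$ such that the following holds for all large $S$. For the chain started at any $S$-good state, there is a randomized stopping time $\tau\in\{S/2+1,\dots,S\}\cup\{\infty\}$ such that, for each of its finite values $t$:*

(i) *$P[\tau=t]=\kappa/(S\log S)$;*

(ii) *given $\tau=t$, the law of $\xi_{2S}(x_{2S})$ is within $2\varepsilon$ of $\pi^{(2S-t)}$.*

**Proof.** Take $x_0=0$. Divide $\xi_t$ into three classes, listed by decreasing priority:

- the *far* particles and their descendants;
- the *new* particles, namely the immigrants and their descendants;
- the remaining *old* particles.

Let $\Pi_t$ be the conditional probability, given the past at time $t$, that the far class visits $B_r$ by time $2S$. It depends only on the far trajectory. Define
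$$\mathcal C_t=\{\xi_t\text{ contains only far particles},\ |x_t|\le r/2,\ \Pi_t\le\varepsilon\}.$$
In Steps 1 and 2 we prove that, for some $c_1>0$ independent of $S$ and of the good initial state,
$$P[\mathcal C_t]\ge c_1/S,\qquad S/2\le t\le S.\tag{3.3}$$
By (c) and Doob's inequality, $\sup_t\Pi_t\le\varepsilon$ with probability at least $1/2$. In these two steps we condition on a far trajectory with this property. Such a trajectory avoids $B_r$ up to time $2S$.

*Step 1: removing the old particles.* Let $P'$ be the law under which the branching coins of old particles give death with probability $(1+\lambda/S)/2$. The constant $\lambda$ is chosen below.

Let $V_t$ be the sum of $G(y-x_t)$ over the positions $y$ of all old and new particles. By (b), $V_0\le S$. While the spine is in $B_r$, the drift of $V$ under $P'$ is at most
$$G(0)/(2c)-a(\xi_t(x_t))\,\xi_t(x_t).$$
Since $a(k)\le g(1)+a(k)k$, the spine makes on average at most $CS$ jumps before time $2S$ and before leaving $B_{r/8}$. So it leaves this ball by time $2S$ with probability at most $C\delta$.

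The number of immigrants up to time $2S$ is dominated by a Poisson variable of mean $S/c$. The new particles form a system as long as they stay in $B_r$. Lemma 2.2 therefore gives, for large $S$,
$$P'[\text{the spine or a new particle leaves }B_{r/4}\text{ by time }2S]\le C\delta^{1/3}.\tag{3.4}$$
The constant does not depend on $K$ or $\lambda$. In particular, (3.4) holds for the chain started from $\xi_0=0$.

Under $P'$, the mean number of old particles at time $S/8$ is at most $Kr^2e^{-c\lambda/8}$. By (2.1), we can choose $\lambda=\lambda(K,\delta)$ so that they survive until $S/4$ with probability at most $1/8$. The mean number of new particles at time $S/4$ is at most $S/(8c)$.

Let $\mathcal A$ be the event that, at time $S/4$, there is no old particle, there are at most $S/c$ new particles, and these and the spine lie in $B_{r/4}$. For small $\delta$ we have shown that $P'[\mathcal A]\ge1/2$.

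The mean number of biased coins is at most $Kr^2S/\lambda$, and each has relative entropy at most $(\lambda/S)^2$. Hence the relative entropy of $P'$ with respect to $P$ is at most $K\lambda/\delta$. The entropy inequality
$$P'[\mathcal A]\log(1/P[\mathcal A])\le K\lambda/\delta+\log2$$
gives $P[\mathcal A]\ge\frac14e^{-2K\lambda/\delta}$.

*Step 2: removing the new particles.* The far particles play no role while the others stay in $B_{r/2}$. By the Markov property, (3.3) follows from the next claim.

*Suppose that $|\xi_0|\le S/c$, that $\xi_0$ and $x_0$ lie in $B_{r/4}$, and that $S/4\le t\le S$. Then, with probability at least $c_2/S$, we have $\xi_t=0$ and nothing has left $B_{r/2}$ by time $t$.*

Consider the ordered system started from $\xi_0+\delta_{x_0}$, with the extra particle last. Let $Z$ count the descendants of $\xi_0$ and $Z'$ those of the extra particle. Set
$$\mathcal B=\{Z_t=0<Z'_t,\ \text{no particle leaves }B_{r/2}\text{ by time }t\}.$$
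On $\mathcal B$, the first particle at time $t$ descends from the extra particle and has no predecessor. By (3.1), it suffices to show that $P[\mathcal B]\ge c_2/S$.

Let $\theta$ be the hitting time of $S$ by $Z'$, and let $\widehat P$ have density $Z'_{t\wedge\theta}$ with respect to $P$. Then $P[\mathcal B]\ge\widehat P[\mathcal B]/S$. The law $\widehat P$ has the usual size-biased description. The extra particle is marked. Until time $\theta$, every branching of the marked particle gives two children, one of which, chosen at random, inherits the mark.

Under $\widehat P$, the descendants of $\xi_0$ keep their law, so $\widehat P[Z_t=0]\ge e^{-8/c^2}$ by (2.1). Condition on their trajectory. The process $Z'$ cannot vanish before $\theta$. Afterwards it is a martingale started at $S$, whose variance up to time $t$ is at most $S^2/c$. By the Cauchy–Schwarz inequality,
$$\widehat P[Z_t=0<Z'_t]\ge\frac c{1+c}\,e^{-8/c^2}.\tag{3.5}$$

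The whole population under $\widehat P$ is a system: when the fair coin would kill the marked particle before $\theta$, add two immigrants at its site. Apply the argument for (3.4), with $V$ summed over all unmarked particles, so that $V_0\le G(0)S/c$. The marked particle stays in $B_{3r/8}$ up to time $t\wedge\theta$, except with probability $C\delta$. Hence all particles stay in $B_{r/2}$ up to time $t$, except with probability $C\delta^{1/3}$. For small $\delta$, this and (3.5) prove the claim.

*Step 3: construction of $\tau$.* We no longer condition on the far trajectory. On $\mathcal C_s$, formula (3.1) shows that the conditional probability of having no new particle at time $t>s$ is the probability that one particle of lowest priority has descendants after time $t-s$. By (2.1),
$$P[\mathcal C_t\mid\mathcal F_s]\le C/(t-s)\quad\text{on }\mathcal C_s.\tag{3.6}$$

Put $q=\kappa/(S\log S)$. Suppose that the events $\{\tau=s\}\subset\mathcal C_s$ have been defined for the integers $s\in(S/2,t)$, each with probability $q$. By (3.3) and (3.6),
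$$P[\mathcal C_t,\ \tau\ge t]\ge c_1/S-Cq\log S\ge q$$
if $\kappa$ is small. An independent coin then selects a part $\{\tau=t\}$ of this event with probability exactly $q$. This gives (i).

On $\mathcal C_t$, the spine and the later immigrants evolve like the chain started from $(0,x_t)$, until one of them leaves $B_r$ or a far particle enters it. By (3.4), this coupling fails by time $2S$ with probability at most $C\delta^{1/3}+\varepsilon\le2\varepsilon$. This gives (ii). $\square$

### 3.4 The main result

**Proof of Theorem 3.1.** Choose $\delta$, $K$ and $k_0$ so that Lemmas 3.2 and 3.3 apply to $S=2^k$ for $k\ge k_0$. At this scale,
$$P[\tau<\infty]=p_k:=\frac{\kappa}{2k\log2}.$$
Choose $k_1$ such that $\Lambda:=\sum_{k=k_0}^{k_1}p_k\ge1/\varepsilon$, and set $R=2^{k_1+1}$.

Take an $(A,T)$-regular chain and an $(A,T')$-regular chain, with $T,T'\ge R/\varepsilon$. Shift their time origins to independent uniform points of $[R,T]$ and $[R,T']$. We couple the shifted chains on the successive intervals $[-2^{k+1},-2^k]$, for $k=k_1,k_1-1,\dots,k_0$.

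Let $I_k=1$ if both states at time $-2^{k+1}$ are $2^k$-good, and $I_k=0$ otherwise. If $I_k=1$ and there has been no success yet, couple the next two segments so that their times $\tau$ agree, which is possible by (i). Declare a success if this common time is finite. In all other cases, and after the last interval, run the chains independently. Each segment has the correct law given the joint past, so each chain has the correct law.

Lemma 3.2 gives $E[1-I_k]\le4\varepsilon$. Hence $P[\sum p_kI_k<\Lambda/2]\le8\varepsilon$. Moreover,
$$1\ge E\sum_kp_kI_k\mathbf 1_{\{\text{no success before stage }k\}}\ge\frac\Lambda2\,P\Big[\text{no success},\ \sum_kp_kI_k\ge\frac\Lambda2\Big].$$
So a success occurs with probability at least $1-10\varepsilon$. By (ii), the two laws of $\xi_0(x_0)$ are within $14\varepsilon$ of each other. The time averages over $[0,T]$ and $[0,T']$ are then within $16\varepsilon$.

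In particular, the averages for the chain started from $\xi_0=0$ form a Cauchy family. Their limit $\pi$ has the required property. $\square$

Let $P_t$ and $\mathcal L$ be the semigroup and generator of the occupation numbers. Let $h$ be a function on $\{0,1,\dots\}$ with $h(0)=0$ and bounded increments. Set
$$\bar h=\sum_n\pi_n(h(n+1)-h(n)),\qquad H(\eta)=\sum_xh(\eta(x))-\bar h|\eta|,\qquad H_T=\frac1T\int_0^TP_tH\,dt.$$

**Corollary 3.4.** *We have $|P_tH(\eta+\delta_x)-P_tH(\eta)|\le C_h$ for all $t,\eta,x$. Moreover, for every $A$ there are numbers $e(T)\to0$ with the following property. If a random configuration $\zeta$ satisfies*
$$E|\zeta|\le m,\qquad\frac1T\int_0^TE[P_tW_r(\zeta)]\,dt\le Ar^2m\quad\text{for all }r\ge1,$$
*then $|E[H_T(\zeta)]|\le e(T)m$.*

**Proof.** In the ordered system, $\sum_xh(\eta(x))=\sum_u(h(k_u+1)-h(k_u))$, where $k_u=\xi_u(x_u)$. So (3.1) gives
$$P_tH(\eta+\delta_x)-P_tH(\eta)=E_{(\eta,x)}\big[h(\xi_t(x_t)+1)-h(\xi_t(x_t))\big]-\bar h.$$
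This proves the first assertion and shows that $|H_T(\zeta)|\le C_h|\zeta|$, which settles the case $E|\zeta|\le\varepsilon m$.

Otherwise, order $\zeta$, bias its law by $|\zeta|$, and start the spine chain from a uniformly chosen particle and its predecessors. This chain is $(A/\varepsilon,T)$-regular. Sum the last display over the particles of $\zeta$ and apply Theorem 3.1. $\square$

## 4. Convergence of the historical processes.

We return to the rule of Section 1, where the particle performing an event is chosen uniformly on its site. Constants may now depend on a time horizon, on test functions, and on the sequence in (1.2).

Let $P^*$ be the law of the system with a marked line of descent. At each time $t$, it is obtained by summing over $u\sim t$ under $P$ and dividing by $|\eta_0|$. Under $P^*$, the marked particle always has two children when it branches, and the dynamics are otherwise unchanged. Let $\mathcal G_s$ be generated by the history up to time $s$, including the mark.

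### 4.1 Averaging along a historical path

Let $n_s$ be the number of particles on the site of the marked particle at time $s$. Define $\bar g$ by the same series as $\bar h$.

**Proposition 4.1.** *We have $\bar g<\infty$. For $h=g$ and $h=\sigma$, and every $t>0$,*
$$E^*\Big|\frac1N\int_0^{Nt}\frac{h(n_s)}{n_s}\,ds-\bar ht\Big|\longrightarrow0.$$

**Proof.** First let $h$ have bounded increments, so that $\alpha_s=h(n_s)/n_s-\bar h$ is bounded. Then
$$E^*\Big(\int_0^{Nt}\alpha_s\,ds\Big)^2\le C\int_0^{Nt}E^*\Big|E^*\Big[\int_s^{Nt}\alpha_{s'}\,ds'\,\Big|\,\mathcal G_s\Big]\Big|\,ds.\tag{4.1}$$
Fix $s$, and split the particles alive at time $s$ according to the sign of the inner conditional expectation when they carry the mark. Color one group red and the other blue. Colors are inherited and carry no priority. Let $\zeta$ be the red configuration. The contribution of the red group to the integrand in (4.1) is $|Q_s|/|\eta_0|$, where
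$$Q_s=E\int_s^{Nt}\sum_x\zeta_{s'}(x)\Big(\frac{h(\eta_{s'}(x))}{\eta_{s'}(x)}-\bar h\Big)ds'.$$

Let $\Gamma$ be the sum of $g(\eta(x))$ over the sites containing both colors. The sum of $G(x_u-x_v)$ over red–blue pairs receives no drift from branching. A site with $k$ red and $n-k$ blue particles contributes the drift $-2g(n)k(n-k)/n$, which is at most $-g(n)$ if $0<k<n$. Hence
$$E\int_s^\infty\Gamma_{s'}\,ds'\le E[\mathcal E_0(\eta_s)].\tag{4.2}$$
The sum in the definition of $Q_s$ differs from $H(\zeta)$ by at most $C\Gamma$.

Fix $T\ge1$ and set $F=\int_0^T(1-z/T)P_zH\,dz$. Then $\mathcal LF=H_T-H$. By Corollary 3.4, adding a particle changes $F$ by at most $CT$. The rates of $\zeta$ differ from those of $\mathcal L$ only at sites containing both colors, and by at most $C\Gamma$ in total. Dynkin's formula and (4.2) give
$$|Q_s|\le CTN+CT\,E[\mathcal E_0(\eta_s)]+\Big|\int_s^{Nt}E[H_T(\zeta_{s'})]\,ds'\Big|.\tag{4.3}$$

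Apply Corollary 3.4 with $m=|\eta_0|$ to the configuration $\zeta_U\mathbf 1_{\{U\ge s\}}$, where $U$ is uniform on $[0,Nt]$. This configuration is dominated by $\eta_U$. By monotonicity and Lemma 2.1, the hypothesis holds for $N\ge T$, with $A$ independent of $N$, $T$ and $s$. So the last term of (4.3) is at most $Ce(T)N^2$.

Next, $G\le G(0)\mathbf 1_{B_r}+Cr^{2-d}$ and $E|\eta_s|^2\le CN^2$. Lemma 2.1 gives
$$\int_0^{Nt}E[\mathcal E_0(\eta_s)]\,ds\le Cr^2N^2+Cr^{2-d}N^3$$
for every $r\ge1$, so this integral is $o(N^3)$. Thus (4.1) is at most $(Ce(T)+o(1))N^2$. Letting $T\to\infty$ proves the result when $h$ has bounded increments, and in particular for $\sigma$.

Finally, set $g_k(n)=g(n\wedge k)$. Then
$$0\le\sum_x(g-g_k)(\eta(x))\le W_1(\eta)/k,\qquad\sum_xg(\eta(x))\le W_1(\eta).$$
By Lemma 2.1, replacing $g$ by $g_k$ causes an error of mean at most $C/k$, and the numbers $\bar g_k$ are bounded. Since $\bar g_k\uparrow\bar g$, the result for $g$ follows. $\square$

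### 4.2 Tightness and identification of the limit

The next proposition applies to both models. In the hard-core model, jumps made at the same instant are revealed and counted one at a time. Let $J(s)$ be the number of jumps of the marked line up to time $s$, and $\beta_s\le1/c$ its branching rate. Let $\theta_M$ be the first time at which $|\eta|\ge MN$.

**Proposition 4.2.** *Assume (1.2), with $L\to\infty$. Suppose that, for every $t$,*
$$L^{-2}J(Nt)\to Dt,\qquad\frac1N\int_0^{Nt}\beta_s\,ds\to\gamma t\qquad\text{in }P^*\text{-probability}.\tag{4.4}$$
*Suppose also that $L^{-2}J(Nt\wedge\theta_M)$ is uniformly integrable under $P^*$, for all $t$ and $M$. Then $Y^N$ converges in distribution to $Y^{D,\gamma}$.*

We use the following characterization ([P1], and [P2, Section V.2]). Let $\phi(w)=f(w(t_1),\dots,w(t_k))$, where $f$ and all its derivatives are bounded, and put
$$\Delta_s\phi=\sum_{i,j:\ t_i,t_j\ge s}\nabla_i\cdot\nabla_jf.$$
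Consider a continuous process $Y$ started at $\mu$, with $Y_t$ carried by continuous paths stopped at $t$. It has the law of $Y^{D,\gamma}$ if, for every such $\phi$,
$$\langle Y_t,\phi\rangle-\langle Y_0,\phi\rangle-\frac D{2d}\int_0^t\langle Y_s,\Delta_s\phi\rangle\,ds\tag{4.5}$$
is a continuous martingale with quadratic variation $\gamma\int_0^t\langle Y_s,\phi^2\rangle\,ds$.

**Proof.** Under $P^*$, the successive steps of the marked line are independent and uniform. By Donsker's theorem and (4.4), its rescaled path is tight in $\mathcal W$, with continuous limits.

Suppose that $\Phi\ge0$ is bounded and that $\Phi(w(\cdot\wedge t))$ is nondecreasing in $t$. Then $\langle Y^N_t,\Phi\rangle$ is a submartingale, whose mean is $|\eta_0|/N$ times the mean of $\Phi$ on the marked path. We apply Doob's inequality to two such functions.

First take the indicator of the complement of a large compact set, which can be chosen stable under stopping. Since the total mass is a martingale, this gives compact containment.

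Next take $\omega_\delta(w)=1\wedge\sup_{|s-s'|\le\delta}|w(s)-w(s')|$. We find that $\langle Y^N_t,\omega_\delta\rangle\to0$ in probability, locally uniformly in $t$, as $N\to\infty$ and then $\delta\to0$. Let $\Psi$ be bounded and Lipschitz on $\mathcal W$. On $[j\delta,(j+1)\delta]$, the process $\langle Y^N_t,\Psi\rangle$ is within $C\langle Y^N_t,\omega_\delta\rangle$ of the martingale $\langle Y^N_t,\Psi(w(\cdot\wedge j\delta))\rangle$. By Burkholder's inequality, the oscillation of this martingale has fourth moment at most $C\delta^2+o(1)$. So $\langle Y^N,\Psi\rangle$ is tight with continuous limits.

By Jakubowski's criterion [J], $Y^N$ is tight. Its limits are continuous and are carried by continuous stopped paths.

We now identify the limit. A branching of $u$ changes $\langle Y^N,\phi\rangle$ by $\pm\phi(w_u)/N$. These changes form a martingale with bounded fourth moments. Its bracket is the time integral of $N^{-2}\sum_u\beta_u\phi(w_u)^2$ over $[0,Nt]$, where $\beta_u$ is the branching rate of $u$.

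A jump of $u$ at time $Ns$ causes a change of size $O(1/(NL))$, with conditional mean
$$\frac{\Delta_s\phi(w_u)+O(1/L)}{2dNL^2}.$$
There are on average $O(NL^2)$ jumps up to time $Nt\wedge\theta_M$. So the centered parts and the errors $O(1/L)$ are negligible up to that time. Also $P[\theta_M\le Nt]\le C/M$.

It remains to replace the two clocks of (4.4) by $Ds$ and $\gamma s$ in these sums. Let $K_u$ be the difference between one of the clocks and its limit, along the ancestral line of $u$. Let $\psi$ be the corresponding integrand, $\Delta_s\phi$ or $\phi^2$. Set
$$I_u(t)=\int_0^t\psi\,dK_u,\qquad R_t=\frac1N\int_0^t\sum_{u\sim Ns}dI_u(s).$$
We must show that $R_t\to0$ in probability.

Along the marked line, $K\to0$ uniformly on $[0,t]$ and its total variation is tight. The integrand is asymptotically equicontinuous between the times $t_i$. Hence $\sup_{s\le t}|I(s)|\to0$ in $P^*$-probability.

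Define $I'$ by freezing $I$ when $|I|$ first reaches or exceeds $1$, and define $R'$ from $I'$. Then $N^{-1}\sum_{u\sim Nt}I'_u(t)$ tends to $0$ in $L^1$. Its difference from $R'_t$ is a martingale with jumps $\pm I'_u/N$ at branching times, whose variance is at most $CE^*[\sup|I'|^2]\to0$. So $R'_t\to0$. The difference $R-R'$, stopped at $t\wedge(\theta_M/N)$, has $L^1$ norm at most
$$CE^*\big[1+L^{-2}J(Nt\wedge\theta_M)\,;\ \sup|I|\ge1\big],$$
which tends to $0$ by uniform integrability. Since $M$ is arbitrary, $R_t\to0$.

Thus every limit point solves the martingale problem (4.5). $\square$

**Proof of Theorem 1.1.** Under $P^*$, the process $J$ has compensator $\int g(n_s)/n_s\,ds$. Their difference at time $Nt$ has variance $O(N)$. Proposition 4.1 therefore gives (4.4) in $L^1$, with $D=\bar g$ and $\gamma=\bar\sigma$. Convergence follows from Proposition 4.2.

Now start with one particle. A site holds more than $n$ particles exactly when one of them has $n$ predecessors there. So (3.1) and Theorem 3.1 give the formula for $\pi_n$. This formula shows that $\pi_n$ is nonincreasing, whence $\pi_0>0$. By monotonicity, an occupied site holds more than $n$ particles one unit of time later with probability at least some $c_n>0$. Hence $\pi_n\ge c_n\pi_0>0$.

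By the truncation used in Proposition 4.1, $D$ and $\gamma$ are the Cesàro limits of $E\sum_xg(\eta_t(x))$ and $E\sum_x\sigma(\eta_t(x))$. This gives $D\ge c$. The upper bound follows from (2.2) with $r=0$ and the inequality $g(n)\le g(n)(n-1)+g(1)n$. $\square$

## 5. Particles with a hard core.

In the hard-core model, every *forced* jump starts from a site with exactly two particles. The energy identity then counts these jumps, and no ergodic theorem is needed.

**Proof of Theorem 1.2.** We check the hypotheses of Proposition 4.2. The branching rate is $1$, so only $J$ has to be studied. Fix $t$ and $M$, and stop all processes at $T=Nt\wedge\theta_M$.

Let $p_n$ be the $n$-step distribution of simple random walk, so that $p_n\le Cn^{-d/2}$. Set $\ell=\lceil L^2\rceil$ and $k=\sum_{n<\ell}p_n$. Then
$$\Delta k=p_\ell-\mathbf 1_{\{0\}}.$$
If $d\ge3$, then $k(0)\to G(0)$. If $d=2$, then $p_{2n}(0)\sim1/(\pi n)$, so $k(0)\sim\pi^{-1}\log N$. In both cases,
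$$\frac N{L^2}\Big(\nu+\frac{k(0)}2\Big)\longrightarrow D.\tag{5.1}$$

Up to time $T$ there are $O(N)$ particles, and at most two on any site. Therefore, uniformly in $y$,
$$\sum_vk(x_v-y)\le\sum_{n<\ell}\min(2,CNn^{-d/2})=o(L^2),\tag{5.2}$$
$$\sum_vp_\ell(x_v-y)\le\varepsilon_N:=CNL^{-d}\longrightarrow0.\tag{5.3}$$
Indeed, the middle sum in (5.2) is $O(N^{2/d})$ if $d\ge3$ and $O(N\log\log N)$ if $d=2$.

Consider first the energy $\sum_{\{u,v\}}k(x_u-x_v)$ under $P$. It starts below $k(0)|\eta_0|^2$, and branching gives it the drift $k(0)|\eta|/2$. A forced jump changes it by at most $-1+\varepsilon_N$ on average, and any other jump by at most $\varepsilon_N$. So the mean total number of jumps is $O(N^2k(0))=O(NL^2)$.

It follows that $E^*[J(T)]=O(L^2)$. The bound $O(NL^2)$ on the total number of jumps also holds under $P^*$, since the density $|\eta_T|/|\eta_0|$ is bounded.

Now work under $P^*$. Let $V$ be the sum of $k(x_v-x)$ over the unmarked particles $v$, where $x$ is the marked position. Let $F(s)$ count the forced jumps that start from the site of the marked particle. The marked particle gives birth at rate $1$, and each birth adds $k(0)$ to $V$. The branching of other particles gives no drift. Hence $V+Q$ is a martingale, where
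$$Q_s=F(s)-k(0)s-R_s$$
and the increasing process $R$ collects the terms involving $p_\ell$.

By (5.3), $R$ increases by at most $\varepsilon_N$ at a jump of the marked particle. It increases by at most $CL^{-d}$ at any other jump. So $E^*[R_T]=o(L^2)$.

Each jump counted by $F$ is made by the marked particle with probability $1/2$. Thus $E^*[F(T)]=O(L^2)$, and
$$J(s)-\nu s-F(s)/2\tag{5.4}$$
is a martingale of variance $O(L^2)$ at time $T$.

The process $Q$ has bounded jumps, and its total variation has mean $O(L^2)$. Write
$$Q_T^2=2\int_0^T(Q_T-Q_s)\,dQ_s+\sum(\text{jumps of }Q)^2,$$
where $Q_s$ is evaluated just after the increment $dQ_s$. Given the past at that point, $Q_T-Q_s$ has the same conditional mean as $V_s-V_T$. By (5.2), this is uniformly $o(L^2)$. Therefore $E^*[Q_T^2]=o(L^4)$. Together with (5.4), this yields
$$E^*\Big|J(T)-\Big(\nu+\frac{k(0)}2\Big)T\Big|=o(L^2).$$

By (5.1), $L^{-2}J(T)$ is uniformly integrable. Under $P^*$, the population at time $s$ is a submartingale with mean $|\eta_0|+s$, so $P^*[\theta_M\le Nt]\le C/M$ with $C$ independent of $M$. Letting $M\to\infty$ gives (4.4), and Proposition 4.2 completes the proof. $\square$
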